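\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\kk}{\overline{\mathbb{F}}_p}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\hr}[1]{\,{#1}{\triangleright}\,}
\newcommand{\hl}[1]{\,{\triangleleft}{#1}\,}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Strongly Transitive Cellular Automata on Amenable Groups\\ with a Single Periodic Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
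A long-standing problem asks whether the periodic points of a surjective cellular automaton are dense. It is open on $\ZZ^d$, where the answer is known to be positive for group cellular automata. We show that on amenable groups the answer is negative, in the strongest possible form. For every odd prime $p$ we construct a linear cellular automaton with alphabet $(\ZZ/p\ZZ)^8$, on the finitely generated solvable group $(\ZZ\wr A_4)\wr\ZZ$, which is strongly transitive and has exactly one periodic point. The example carries over to a finitely presented amenable group. We also construct a reversible mixing automaton with nowhere dense periodic points on a solvable group of derived length three, the least length possible. On polycyclic groups, in contrast, surjective linear automata over $(\ZZ/p\ZZ)^n$ always have dense periodic points. The constructions encode a reversible Turing machine in a group algebra and add shortcuts to it, so that its computation paths cancel at every non-zero eigenvalue in $\kk$.
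\end{abstract}

\section{Introduction}\label{sec:intro}

A cellular automaton (CA) on a group $\Gamma$ updates a colouring of $\Gamma$ by applying the same local rule at every site. A configuration is \emph{periodic} if it returns to itself after finitely many updates; no spatial periodicity is required. A CA with dense periodic points is surjective. Whether the converse holds is a well-known open problem, due to Blanchard and Tisseur~\cite{BT}; Boyle and Lee~\cite{BL} conjectured that it does on $\ZZ$, in a stronger form. A positive answer would mean that every transitive CA is chaotic in the sense of Devaney.

On $\ZZ$, density of periodic points is known for closing CAs~\cite{BK} and for surjective CAs with an equicontinuity point~\cite{BT}. On $\ZZ^d$, B\'eaur and Kari~\cite{BeK} proved it for all surjective \emph{group cellular automata} (GCAs), that is, CAs whose alphabet is a finite group and whose global map is an endomorphism. In particular, the strongly transitive GCAs on $\ZZ^d$, recently characterized by Castronuovo, Dennunzio and Margara~\cite{CDM}, are all Devaney chaotic. Those authors ask what happens to strong transitivity when $\ZZ^d$ is replaced by another amenable group.

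Amenable groups are the natural setting for the periodic point problem as well. On such a group a surjective CA satisfies the Garden of Eden theorem~\cite{CMS} and preserves the uniform measure, and both facts fail on every non-amenable group~\cite{Bar,CGK}. By Poincar\'e recurrence, a surjective CA on an amenable group therefore has a dense set of recurrent points. The problem is whether this recurrence can always be made exact. We are not aware of any earlier surjective CA, on any amenable group, for which it cannot.

\medskip\noindent
\textbf{Our contributions.}
\begin{itemize}
\item On the solvable group $(\ZZ\wr A_4)\wr\ZZ$ we give an explicit linear CA which is strongly transitive and whose only periodic point is the zero configuration (Theorem~\ref{thm:main}). Every CA has a periodic point among the constant configurations, so one is the least possible number. Thus the Blanchard--Tisseur problem has a negative answer on amenable groups, the theorem of B\'eaur and Kari does not extend to them, and strong transitivity does not imply Devaney chaos there. The group can also be taken finitely presented and amenable (Corollary~\ref{cor:fp}).
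\item On a finitely generated solvable group of derived length three we give a reversible, topologically mixing linear CA whose periodic points are nowhere dense. No such CA exists on a finitely generated group of derived length two (Theorem~\ref{thm:rev}).
\item On polycyclic-by-finite groups, every surjective linear CA over $(\ZZ/p\ZZ)^n$ has dense periodic points (Theorem~\ref{thm:poly}). The boundary of the phenomenon thus runs through the class of solvable groups.
\end{itemize}
The groups in our counterexamples are not residually finite, and the problem on $\ZZ^d$ is not settled here.

The construction uses two earlier ideas. The first is to represent a Turing machine in the group algebra of a wreath product, with idempotents reading the tape; we take it from Grabowski's work on the Atiyah problem~\cite{Gra}. The second is Hooper's recursive method for building machines without periodic orbits~\cite{Hoo}, in the form of the SMART machine of Cassaigne, Ollinger and Torres-Avil\'es~\cite{COT}. Our machine consists of two nested versions of SMART. The new ingredient is a signed \emph{shortcut}, which performs in one step what the machine does in many. Whether an eigenvector survives the interference between the two routes is decided by a polynomial recursion, and this recursion reaches zero for every non-zero eigenvalue in $\kk$. Borisov~\cite{Bor} found other polynomial maps that annihilate every algebraic point of a curve in this way.

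\medskip\noindent
\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and gives a criterion for strong transitivity. Section~\ref{sec:machine} studies the Turing machine, and Section~\ref{sec:main} turns it into a CA and proves the main theorem. Section~\ref{sec:rev} contains the reversible example and Section~\ref{sec:poly} the positive result. Section~\ref{sec:concl} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Linear cellular automata}

Let $\Gamma$ be a countable group and $A$ a finite set. A CA on $\Gamma$ is a continuous self-map of $A^\Gamma$, with the prodiscrete topology, that commutes with left translations~\cite{CC}.

Let $p$ be a prime and $R=\Fp[\Gamma]$. The formula $(gc)(h)=c(hg)$ makes $\Fp^\Gamma$ a left $R$-module. Given a finite set $Q$, we write a configuration over the alphabet $\Fp^Q$ as a column $c=(c_\kappa)_{\kappa\in Q}$ with entries in $\Fp^\Gamma$. A $Q\times Q$ matrix $M$ over $R$ defines the \emph{linear CA}
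\[
\cF_M(c)=Mc,
\]
and every GCA over the group $\Fp^Q$ has this form. The same formula makes sense for configurations with values in $\kk$.

We write the elements of $R^Q$ as rows. The pairing $\langle v,c\rangle=\sum_{\kappa}(v_\kappa c_\kappa)(1)$ identifies the configuration space with the space of all linear functionals on $R^Q$. Since $\langle vM,c\rangle=\langle v,Mc\rangle$, the map $\cF_M$ is the transpose of $v\mapsto vM$. We use two standard facts about a linear map: it is injective if and only if its transpose is surjective, and its image is the set of vectors annihilated by the kernel of its transpose.

\subsection{Strong transitivity}

\begin{definition}
A CA $\cF$ is \emph{strongly transitive} if, for every non-empty open set $O$, the sets $\cF^n(O)$ with $n\geq0$ cover the configuration space. It is \emph{topologically exact} if, for every such $O$, a single set $\cF^n(O)$ is the whole space.
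\end{definition}

Exactness implies strong transitivity, surjectivity and topological mixing. The next lemma is the linear form of one direction of the duality criterion in~\cite{CDM}.

\begin{lemma}\label{lem:exact}
If $v\mapsto vM$ is injective on $R^Q$ and $\bigcap_{n\geq0}R^QM^n=\{0\}$, then $\cF_M$ is topologically exact.
\end{lemma}
\begin{proof}
Let $S\subseteq\Gamma$ be finite and let $X_S\subseteq R^Q$ be the finite space of rows supported in $S$. The spaces $X_S\cap R^QM^n$ decrease to $\{0\}$, so one of them is $\{0\}$. For this $n$, the map $(v,w)\mapsto v+wM^n$ is injective on $X_S\times R^Q$. Its transpose $c\mapsto(c|_S,\cF_M^n(c))$ is therefore surjective. Hence $\cF_M^n$ maps every cylinder with support $S$ onto the whole space.
\end{proof}

\section{A Turing machine with shortcuts}\label{sec:machine}

\subsection{The machine}

The tape alphabet is $\Sigma=\{0,1,2,3\}$. A \emph{state} is a pair $\kappa=(q,\varepsilon)$ formed by a \emph{letter} $q\in\{\sa,\sbb,\sA,\sB\}$ and a direction $\varepsilon\in\{+1,-1\}$. Let $Q$ be the set of the eight states. A \emph{description} is a pair $\omega=(\kappa,x)\in Q\times\Sigma^\ZZ$, in which the head scans $x_0$.

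The \emph{rule} $(q,s)$, used when the letter is $q$ and the scanned symbol is $s$, is the entry in row $q$ and column $s$ of the following table.
\[
\begin{array}{c|llll}
 & 0&1&2&3\\ \hline
\sa & \sa,1,\text{turn} & \sbb,1,\text{turn} & \sbb,2,\text{turn} & \sbb,3,\text{turn}\\
\sbb & \sa,2,\text{go} & \sa,0,\text{go} & \sbb,0,\text{turn} & \sA,0,\text{go}\\
\sA & \sA,1,\text{turn} & \sB,1,\text{turn} & \sB,2,\text{turn} & \sB,3,\text{turn}\\
\sB & \sA,2,\text{go} & \sA,3,\text{turn} & \sB,0,\text{turn} & \sa,3,\text{turn}
\end{array}
\]
An entry gives the new letter $q'$ and the written symbol $s'$. The new direction is $\varepsilon'=\varepsilon$ for ``go'' and $\varepsilon'=-\varepsilon$ for ``turn''. After writing, the head moves one cell in direction $\varepsilon'$. Formally, the tape is shifted by $\sigma^{\varepsilon'}$, where $(\sigma x)_i=x_{i+1}$, but we picture the tape as fixed and the head as moving. The sixteen pairs $(q',s')$ in the table are distinct, so the rules define a bijection $T$ of the set of descriptions. We call $(\sbb,3)$ and $(\sB,1)$ the \emph{heavy} rules. They are the only rules that destroy or create a symbol $3$.

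We write $u\hr{q}w$ when the head points right and scans the first symbol of $w$, and $u\hl{q}w$ when it points left and scans the last symbol of $u$. In both cases the head \emph{faces} the side that it scans, and the other side is \emph{behind} it. Symbols that are not displayed are arbitrary and stay unchanged. Every statement is also meant in its mirror image.

Besides the rules, we allow one further kind of step, the \emph{shortcut}
\[
\hr{\sa}0\,s\ \longrightarrow\ 0\hr{\sa}s\qquad(s\neq0).
\]
A \emph{path} is a sequence of steps, each of which applies a rule or a shortcut. Every description thus has one or two successors.

Fix a non-zero $\xi\in\kk$. For a finite path $P$ of length $|P|$ with $m$ shortcuts, put $\sgn(P)=(-1)^m$ and call $\sgn(P)\xi^{|P|}$ its \emph{weight}.

\begin{definition}
A \emph{passage} $\omega\Rightarrow\omega'$ is a finite set of paths from $\omega$ to $\omega'$ such that every infinite path starting at $\omega$ begins with exactly one of them. Its \emph{weight} is the sum of the weights of its paths.
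\end{definition}

Passages can be concatenated, and their weights then multiply.

\subsection{Passages and their weights}

Define $t_0=\xi^3$ and, for $j\geq1$,
\begin{equation}\label{eq:t}
t_j=\xi^3\,(t_0\cdots t_{j-2})^2\;t_{j-1}\,(t_{j-1}-\xi).
\end{equation}
For the rest of this section, $(\alpha,\beta)$ stands for either $(\sa,\sbb)$, the \emph{inner} case, or $(\sA,\sB)$, the \emph{outer} case.

\begin{lemma}\label{lem:pass}
For $j\geq0$ and $s,s'\neq0$ there are passages
\begin{align*}
(F_j)\qquad& s\,0^j\hr{\alpha}0\ \Rightarrow\ s\,0^{j+1}\hr{\alpha},\\
(G_j)\qquad& \hr{\beta}0^{j+1}s'\ \Rightarrow\ 0\hr{\beta}0^js',\\
(R_j)\qquad& s\hr{\alpha}0^js'\ \Rightarrow\ s\hl{\beta}0^js'.
\end{align*}
The inner passages use no heavy rule, and the inner passage $(R_j)$ has weight $t_j/\xi^2$.
\end{lemma}
\begin{proof}
We use induction on $j$. The passage $(R_j)$ is
\[
s\hr{\alpha}0^js'\ \Rightarrow\ s\,0^j\hr{\alpha}s'\ \to\ s\,0^j\hl{\beta}s'\ \Rightarrow\ s\hl{\beta}0^js',
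\]
where we use first $(F_0),\dots,(F_{j-1})$ and then $(G_{j-1}),\dots,(G_0)$. In the next three displays, every double arrow is $(R_j)$. The passage $(G_j)$ is
\[
\hr{\beta}0^{j+1}s'\ \to\ 2\hr{\alpha}0^js'\ \Rightarrow\ 2\hl{\beta}0^js'\ \to\ 0\hr{\beta}0^js'.
\]
The inner passage $(F_j)$ is
\begin{equation}\label{eq:Fin}
s\,0^j\hr{\sa}0\ \to\ s\,0^j\hl{\sa}1\ \Rightarrow\ s\,0^j\hr{\sbb}1\ \to\ s\,0^{j+1}\hr{\sa},
\end{equation}
together with the shortcut if the scanned $0$ is followed by a non-zero symbol. The outer passage $(F_j)$ is
\begin{equation}\label{eq:Fout}
\begin{split}
s\,0^j\hr{\sA}0\ &\to\ s\,0^j\hl{\sA}1\ \Rightarrow\ s\,0^j\hr{\sB}1\ \to\ s\,0^j\hl{\sA}3\ \Rightarrow\ s\,0^j\hr{\sB}3\\
&\to\ s\,0^j\hl{\sa}3\ \Rightarrow\ s\,0^j\hr{\sbb}3\ \to\ s\,0^{j+1}\hr{\sA}.
\end{split}
\end{equation}
No heavy rule occurs in the inner case.

It remains to compute the inner weights. For $j=0$, the passage $(R_0)$ is one step and has weight $\xi=t_0/\xi^2$. If $(R_i)$ has weight $t_i/\xi^2$, then $(G_i)$ has weight $t_i$, and $(F_i)$ has weight $t_i-\xi$ or $t_i$ according to whether the shortcut is available or not. Among the passages $(F_0),\dots,(F_{j-1})$ that open $(R_j)$, only the last has it available. For $j\geq1$, the weight of $(R_j)$ is therefore
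\[
t_0\cdots t_{j-2}\,(t_{j-1}-\xi)\cdot\xi\cdot t_{j-1}\cdots t_0=t_j/\xi^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:zero}
For every non-zero $\xi\in\kk$ there is $K$ with $t_K=0$.
\end{lemma}
\begin{proof}
Suppose that all the $t_j$ are non-zero, and put $m_j=\xi^3(t_0\cdots t_{j-1})^2$. Then $t_0=m_0$, while for $j\geq1$
\[
\frac{t_j}{m_j}=1-\frac{\xi}{t_{j-1}}\neq1,\qquad m_j=m_{j-1}t_{j-1}^2.
\]
These equations determine the pair $(m_{j-1},t_{j-1})$ from the pair $(m_j,t_j)$. All pairs have their entries in the finite field $\Fp(\xi)$, so two of them coincide. Going backwards, we find $(m_k,t_k)=(m_0,t_0)$ for some $k\geq1$. This is impossible, since $t_0=m_0$ and $t_k\neq m_k$.
\end{proof}

\subsection{Every infinite path meets every trap}

A \emph{$K$-trap} is a description of the form $s\hr{\sa}0^Ks'$ with $s,s'\neq0$, that is, a starting point of the inner passage $(R_K)$.

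\begin{lemma}\label{lem:trap}
For every $K\geq0$, every infinite path contains a $K$-trap.
\end{lemma}
\begin{proof}
Suppose that some infinite path contains no $K$-trap.

\emph{Long runs of zeros.} The path contains no description $s\hr{\alpha}0^{K+2}$ with $s\neq0$. Otherwise, by $(F_0),\dots,(F_{K-1})$, it reaches $s\,0^K\hr{\alpha}00$, where no shortcut applies. By~\eqref{eq:Fin} or~\eqref{eq:Fout} it then reaches $s\,0^K\hl{\sa}1$ or $s\,0^K\hl{\sa}3$, which is a $K$-trap. The path contains no description $\hr{\beta}0^{K+3}$ either, since the next one would be $2\hr{\alpha}0^{K+2}$. According to the table, after any turn either the letter is $\sbb$ or $\sB$, or the cell just behind the head is non-zero. Hence
\begin{equation}\label{eq:noturn}
\text{the head never turns when it has $K+3$ consecutive zeros just behind it.}
\end{equation}

\emph{Gliding over zeros.} Suppose that the head scans a $0$. If the letter is $\beta$, the run of zeros that it faces is finite, so some $(G_j)$ applies. If the letter is $\alpha$ and the path does not take a shortcut, then the head turns; by~\eqref{eq:noturn} the run of zeros behind it is finite, so some $(F_j)$ applies. In all cases the path later reaches the next cell, with the same state and the same tape. Contract each such stretch to a single step. In the contracted path the head glides over zeros without changing them. It cannot glide forever: with letter $\beta$ it faces a finite run, and with letter $\alpha$ the run behind it would violate~\eqref{eq:noturn}. So the contracted path has infinitely many \emph{visits} to non-zero cells.

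At a visit, the machine either turns and leaves the cell non-zero, or \emph{erases} the cell by one of the rules $(\sbb,1)$, $(\sbb,2)$, $(\sbb,3)$, $(\sB,2)$. There are infinitely many erasures. Indeed, a visit with letter $\sbb$ is an erasure, and a visit with letter $\alpha$ is followed by one with letter $\beta$. A visit with letter $\sB$ to a $2$ is an erasure, and one to a $3$ is followed by a visit with letter $\sa$. Finally, a visit with letter $\sB$ to a $1$ changes it to $3$, and two visits later the head is back on that cell with letter $\sB$.

\emph{Conclusion.} Consider the length, possibly infinite, of the run of zeros behind the head at a visit. A visit without erasure sends the head across this run, so the length is the same at the next visit. An erasure adds at least one cell to the run. Hence from some time on the length is at least $K+3$ at every visit. By~\eqref{eq:noturn}, every later visit must use $(\sbb,1)$ or $(\sbb,3)$, the only rules for a non-zero symbol that do not turn. But these rules produce the letter $\sa$ or $\sA$, so the next visit is a turn. This is a contradiction.
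\end{proof}

Let $Y$ be the set of tapes with infinitely many symbols $3$ on both sides. It is dense in $\Sigma^\ZZ$, and it is preserved by all steps, forwards and backwards.

\begin{lemma}\label{lem:heavy}
Let $\omega$ be a description with tape in $Y$, and let $m\geq0$. If $n$ is large enough, every path of length $n$ that ends at $\omega$ uses heavy rules at least $m$ times.
\end{lemma}
\begin{proof}
The map $T$ has no periodic point. Indeed, by Lemma~\ref{lem:trap} every forward orbit contains a $K$-trap for every $K$, and traps with different $K$ are distinct.

We claim that the backward orbit $\cdots\to T^{-2}\omega\to T^{-1}\omega\to\omega$ has infinitely many heavy steps. Suppose that before some time it has none. Before that time the symbols $3$ stay in place, and the head turns back whenever it scans one. So the head is confined to a finite interval, and the backward orbit is finite. As $T$ is a bijection, $\omega$ is periodic, a contradiction.

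Choose $n$ so that the last $n$ steps of the backward orbit include $m$ heavy ones. On a tape in $Y$ all runs of zeros are finite. By the inner passage $(F_j)$, a shortcut then has the same effect as a sequence of steps of $T$ that are not heavy. Hence a path of length at least $n$ ending at $\omega$ arises from a final segment of the backward orbit, of length at least $n$, by contracting stretches without heavy steps. The lemma follows.
\end{proof}

\section{A linear CA with a single periodic point}\label{sec:main}

In this section $p$ is an odd prime and
\[
L=\ZZ\wr A_4=\ZZ^{12}\rtimes A_4,\qquad \Gamma=L\wr\ZZ=\Big(\bigoplus_{i\in\ZZ}\tau^iL\tau^{-i}\Big)\rtimes\langle\tau\rangle,\qquad R=\Fp[\Gamma].
\]
The group $\Gamma$ is finitely generated and solvable, hence amenable.

\subsection{Reading and writing in the group algebra}

Let $V\leq A_4$ be the Klein four-group and $\rho\in A_4$ an element of order $3$. Let $\chi_0,\chi_1,\chi_2,\chi_3:V\to\{\pm1\}$ be the characters of $V$, with $\chi_3$ trivial. The elements $e_s=\frac14\sum_{y\in V}\chi_s(y)y$ are orthogonal idempotents with sum $1$. Conjugation by $\rho$ permutes the non-trivial characters cyclically. We number them so that $e_s\rho=\rho e_{s+1}$ for $s\in\{0,1,2\}$, with indices modulo $3$.

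Let $g$ be one of the twelve standard generators of $\ZZ^{12}$, written multiplicatively, and put
\[
\gamma=\sum_{y\in V}\chi_0(y)\,ygy^{-1}.
\]
Then $y\gamma y^{-1}=\chi_0(y)\gamma$ for $y\in V$. Hence $e_3\gamma=\gamma e_0$ and $e_0\gamma=\gamma e_3$. For each pair $(s,s')$ of a scanned and a written symbol in the table, define
\[
w_{s,s'}=\rho^{\,s'-s}\quad(s,s'\in\{0,1,2\}),\qquad w_{3,3}=1,\qquad w_{3,0}=\gamma,\qquad w_{1,3}=\rho^{-1}\gamma.
\]
In every case
\begin{equation}\label{eq:write}
e_s\,w_{s,s'}=w_{s,s'}\,e_{s'}.
\end{equation}

We need three subgroups of $\Gamma$:
\[
W=\bigoplus_i\tau^i\ZZ^{12}\tau^{-i},\qquad H=\langle\rho,\tau\rangle,\qquad D=\bigoplus_i\tau^iV\tau^{-i}.
\]
The subgroup $W$ is normal and free abelian, and each element of $\Gamma$ is uniquely a product $whd$ with $w\in W$, $h\in H$ and $d\in D$. The ring $\Fp[W]$ is a domain, $R$ is free over it on either side, and $\gamma$ is a non-zero element of $\Fp[W]$. So $\gamma$ is not a zero divisor in $R$.

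We identify $\Fp[D]$ with the algebra of locally constant functions $\Sigma^\ZZ\to\Fp$, letting $\tau^ie_s\tau^{-i}$ be the indicator function of the set $\{x:x_i=s\}$. For a clopen set $C\subseteq\Sigma^\ZZ$ we then have $\one_C\in R$ and
\begin{equation}\label{eq:shift}
\one_C\,\tau=\tau\,\one_{\sigma(C)}.
\end{equation}
If membership in $C$ does not depend on $x_0$, then $\one_C$ commutes with $\Fp[L]$.

\subsection{The matrix}

A \emph{move} $\mu$ is a rule or the shortcut, together with a direction $\varepsilon$. It leads from a state $\kappa_\mu$ to a state $\kappa'_\mu$. It applies on a clopen set $C_\mu$ of tapes, and acts on them by a homeomorphism $\varphi_\mu$ onto a clopen set. We attach to it a sign and an element $g_\mu\in R$.
\begin{itemize}
\item For a rule that scans $s$, writes $s'$ and has new direction $\varepsilon'$, we have $C_\mu=\{x_0=s\}$, and we set $g_\mu=w_{s,s'}\tau^{\varepsilon'}$ and $\sgn(\mu)=1$.
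\item For the shortcut we have $C_\mu=\{x_0=0,\ x_\varepsilon\neq0\}$, and we set $g_\mu=\tau^\varepsilon$ and $\sgn(\mu)=-1$.
\end{itemize}
By~\eqref{eq:write} and~\eqref{eq:shift},
\begin{equation}\label{eq:move}
\one_C\,g_\mu=g_\mu\,\one_{\varphi_\mu(C)}\qquad\text{for every clopen }C\subseteq C_\mu.
\end{equation}
For a path $P$ with moves $\mu_1,\dots,\mu_n$ we put $g_P=g_{\mu_1}\cdots g_{\mu_n}$. Our automaton is $\cF_M$, where
\[
M=\sum_\mu\sgn(\mu)\,\one_{C_\mu}g_\mu\,E_{\kappa_\mu,\kappa'_\mu}
\]
and the $E_{\kappa,\kappa'}$ are the $Q\times Q$ matrix units.

\begin{lemma}\label{lem:inj}
The map $v\mapsto vM$ is injective on $R^Q$.
\end{lemma}
\begin{proof}
Write $M=U-S$, where $U$ collects the rules and $S$ the shortcuts, and let
\[
J=\sum_{\varepsilon=\pm1}\one_{\{x_0=0,\ x_\varepsilon\neq0\}}\,\rho\,E_{(\sa,\varepsilon),(\sbb,\varepsilon)}.
\]
Since $e_0\rho=\rho e_1$, only the rule $(\sbb,1)$ contributes to the product $JU$. Its element is $\rho^{-1}\tau^\varepsilon$ and its new state is $(\sa,\varepsilon)$, so $JU=S$. Thus $M=(I-J)U$. As $J^2=0$, the matrix $I-J$ is invertible, and it suffices to treat $U$.

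Suppose that $vU=0$. Let $\mu$ be a rule move that scans $s$, writes $s'$ and has new direction $\varepsilon'$. By~\eqref{eq:move}, $e_sg_\mu=g_\mu\one_{\{x_{-\varepsilon'}=s'\}}$. No other rule move has the same pair $(\kappa'_\mu,s')$, so
\[
0=(vU)_{\kappa'_\mu}\,\one_{\{x_{-\varepsilon'}=s'\}}=v_{\kappa_\mu}e_s\,g_\mu.
\]
As $g_\mu$ is not a zero divisor, $v_{\kappa_\mu}e_s=0$. Every state and every symbol $s$ occur together in some rule move, and $\sum_se_s=1$. Hence $v=0$.
\end{proof}

\subsection{Periodic points}

\begin{proposition}\label{prop:per}
The only periodic point of $\cF_M$ is $0$.
\end{proposition}
\begin{proof}
Suppose that $M^n-I$ annihilates a non-zero configuration, for some $n\geq1$. Over $\kk$ this matrix is a product of factors $M-\lambda I$ with $\lambda\neq0$. So there are a non-zero $\xi\in\kk$ and a non-zero configuration $c$ with values in $\kk^{\,Q}$ such that
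\[
c=\xi Mc.
\]
We compute weights with this $\xi$. By Lemma~\ref{lem:zero}, there is $K$ with $t_K=0$.

Call a description $\omega=(\kappa,x)$ \emph{null} if $\one_Cc_\kappa=0$ for some clopen neighbourhood $C$ of $x$, and hence for all smaller ones. For every sufficiently small $C$, the same moves apply in state $\kappa$ at all points of $C$. The equation $c=\xi Mc$ and~\eqref{eq:move} then give
\begin{equation}\label{eq:onestep}
\one_Cc_\kappa=\xi\sum_{\mu}\sgn(\mu)\,g_\mu\,\one_{\varphi_\mu(C)}\,c_{\kappa'_\mu},
\end{equation}
where $\mu$ ranges over the one or two moves that apply at $\omega$.

\emph{Every $K$-trap is null.} Let $\omega=(\kappa,x)$ be a $K$-trap with direction $\varepsilon$. Let $\mathcal P$ be the inner passage $(R_K)$ starting at $\omega$, and $\kappa'$ its final state. Apply~\eqref{eq:onestep} repeatedly along the finite tree formed by the paths of $\mathcal P$, and use~\eqref{eq:move} to bring the indicator functions back to the left. For small $C$ we obtain
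\[
\one_Cc_\kappa=\sum_{P\in\mathcal P}\sgn(P)\,\xi^{|P|}\,\one_C\,g_P\,c_{\kappa'}.
\]
A path $P\in\mathcal P$ uses no heavy rule and moves the head by $-\varepsilon$ in total. Therefore
\[
g_P=\Big(\prod_i(\tau^i\rho\tau^{-i})^{n_i}\Big)\tau^{-\varepsilon},
\]
where $n_i$ is the sum of the differences $s'-s$ over the steps that write in cell $i$. The path restores the tape, so every $n_i$ is $0$. Thus $g_P=\tau^{-\varepsilon}$ does not depend on $P$. By Lemma~\ref{lem:pass},
\[
\one_Cc_\kappa=\xi^{-2}t_K\,\one_C\,\tau^{-\varepsilon}c_{\kappa'}=0.
\]

\emph{Every description is null.} By~\eqref{eq:onestep}, a description is null whenever all its successors are null. A description that is not null would therefore start an infinite path of descriptions that are not null. By Lemma~\ref{lem:trap} this path would contain a $K$-trap, which we have just excluded.

By compactness, for each $\kappa$ there is a finite partition of $\Sigma^\ZZ$ into clopen sets $C$ with $\one_Cc_\kappa=0$. Their indicator functions sum to $1$, so $c=0$, a contradiction.
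\end{proof}

\subsection{Strong transitivity}

\begin{proposition}\label{prop:image}
We have $\bigcap_{n\geq0}R^QM^n=\{0\}$.
\end{proposition}
\begin{proof}
Let $\mathfrak i$ be the augmentation ideal of $\Fp[W]$. Sending the free generators of $W$ to $1+X_1,1+X_2,\dots$ embeds $\Fp[W]$ in a ring of formal power series, and sends $\mathfrak i$ to series without constant term. Hence $\bigcap_m\mathfrak i^m=\{0\}$. Since $W$ is normal, $\mathfrak a=\mathfrak iR$ is a two-sided ideal of $R$, and $\mathfrak a^m=\mathfrak i^mR$. Moreover $\gamma\in\mathfrak i$, because $\sum_y\chi_0(y)=0$. So $g_P\in\mathfrak a^m$ for every path $P$ with at least $m$ heavy steps.

The unique factorization $\Gamma=WHD$ identifies $R$ with the space of locally constant functions $\Sigma^\ZZ\to\Fp[WH]$. Right multiplication by $\one_C$ sets a function to zero outside $C$, and $\mathfrak a^m$ consists of the functions with values in $\mathfrak i^m\Fp[WH]$. As $\Fp[WH]$ is free over $\Fp[W]$, the spaces $\mathfrak i^m\Fp[WH]$ have zero intersection.

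Now let $v\in\bigcap_nR^QM^n$, and fix $\kappa\in Q$, $x\in Y$ and $m\geq0$. Choose $n$ as in Lemma~\ref{lem:heavy} for the description $(\kappa,x)$, and write $v=uM^n$. Expand $M^n$ and use~\eqref{eq:move} to bring all the indicator functions to the right. For a small clopen neighbourhood $C$ of $x$ we get
\[
v_\kappa\one_C=\sum_P\sgn(P)\,u_{\kappa(P)}\,g_P\,\one_C,
\]
where $P$ ranges over the paths of length $n$ that end at $(\kappa,x)$, and $\kappa(P)$ is the initial state of $P$. Every term lies in $\mathfrak a^m$, so $v_\kappa(x)\in\mathfrak i^m\Fp[WH]$. As $m$ is arbitrary, $v_\kappa(x)=0$. Since $Y$ is dense and $v_\kappa$ is locally constant, $v=0$.
\end{proof}

\begin{theorem}\label{thm:main}
For every odd prime $p$ there is a linear CA with alphabet $(\ZZ/p\ZZ)^8$ on the group $(\ZZ\wr A_4)\wr\ZZ$ which is topologically exact and has exactly one periodic point. In particular, it is surjective and strongly transitive, and its periodic points are not dense.
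\end{theorem}
\begin{proof}
The CA $\cF_M$ is exact by Lemma~\ref{lem:exact}, Lemma~\ref{lem:inj} and Proposition~\ref{prop:image}. By Proposition~\ref{prop:per}, its only periodic point is $0$.
\end{proof}

\begin{corollary}\label{cor:fp}
The conclusion of Theorem~\ref{thm:main} holds on every countable group that contains $\Gamma$. In particular, it holds on a finitely presented elementary amenable group.
\end{corollary}
\begin{proof}
On a group $\Lambda\geq\Gamma$, the matrix $M$ defines a direct product of copies of $\cF_M$, one for each left coset of $\Gamma$. Exactness and uniqueness of the periodic point both pass to such products.

Cornulier~\cite{Cor} proved that a permutational wreath product $L\wr_XG$ is finitely presented if $L$ and $G$ are, and $G$ acts on $X$ with finitely generated stabilizers and with finitely many orbits on $X\times X$. As shown there, the Houghton group $G=H_3$, acting on three copies of $\mathbb N$, meets these conditions. This group is elementary amenable, hence so is $L\wr_XG$. It has an element with an infinite orbit on $X$, so $L\wr_XG$ contains $L\wr\ZZ=\Gamma$.
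\end{proof}

\section{A reversible example}\label{sec:rev}

A reversible CA permutes the constant configurations, so over a non-trivial alphabet it has more than one periodic point. Density can nevertheless fail. The automaton above is irreversible only because of the factors $\gamma$, and we can avoid these by using the inner half of the machine alone.

\begin{theorem}\label{thm:rev}
There is a finitely generated solvable group $\Gamma'$ of derived length three with the following property. For every prime $p\equiv1\pmod3$ there is a reversible, topologically mixing linear CA on $\Gamma'$, with alphabet $(\ZZ/p\ZZ)^4$, whose periodic points are nowhere dense. On a finitely generated metabelian group, every reversible CA has dense periodic points.
\end{theorem}
\begin{proof}
\emph{The group.} Take the central product of copies, indexed by $\ZZ$, of the Heisenberg group of order $27$. It is generated by elements $z,d_i,\rho_i$ of order $3$, where $\rho_i^{-1}d_i\rho_i=z^{-1}d_i$ and all other pairs of generators commute. Let $\Gamma'$ be its extension by the shift $\tau$, which fixes $z$ and raises indices by one. This centre-by-metabelian group, of a type introduced by Hall~\cite{Hall59}, is generated by $d_0$, $\rho_0$ and $\tau$.

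Let $\zeta\in\Fp$ be a primitive cube root of unity, and put
\[
e=\tfrac13\sum_{j=0}^2\zeta^{-j}z^j,\qquad e_s=\tfrac13\,e\sum_{j=0}^2\zeta^{-sj}d_0^{\,j}\quad(s=0,1,2),\qquad \rho=\rho_0.
\]
Then $e$ is a central idempotent of $R'=\Fp[\Gamma']$, the $e_s$ are orthogonal idempotents with sum $e$, and $e_s\rho=\rho e_{s+1}$. The conjugates $\tau^ie_s\tau^{-i}$ generate a copy of the algebra of locally constant functions on $\{0,1,2\}^\ZZ$, with identity $e$.

\emph{The automaton.} The descriptions with letter $\sa$ or $\sbb$ and tape in $\{0,1,2\}^\ZZ$ are closed under all steps, and $T$ permutes them. Define $4\times4$ matrices $M'$, $U'$, $J'$ over $eR'$ as in Section~\ref{sec:main}, using only the moves among these descriptions. Equation~\eqref{eq:move} and the factorization $M'=(eI-J')U'$ hold as before. All the $g_\mu$ are now group elements, and both the domains and the ranges of the rule moves partition the set of descriptions. So $U'$ has the inverse $\sum_\mu g_\mu^{-1}\one_{C_\mu}E_{\kappa'_\mu,\kappa_\mu}$ over $eR'$, where the sum is over the rule moves. It follows that
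\[
N=M'+(1-e)\tau I
\]
is invertible over $R'$, and $\cF_N$ is reversible.

\emph{Periodic points.} The proof of Proposition~\ref{prop:per} uses only~\eqref{eq:move}, the lemmas of Section~\ref{sec:machine}, and the fact that the conjugates $\tau^i\rho\tau^{-i}$ commute. It therefore shows that $M'$ has no non-zero periodic point $c$ with $ec=c$. Hence all periodic points of $\cF_N$ lie in the closed set $\{c:ec=0\}$. This set has empty interior, because changing the value of one of its points at any single site takes the point out of the set.

\emph{Mixing.} An automorphism of a compact abelian group is mixing for the Haar measure, and hence topologically mixing, if its dual has no non-trivial periodic character~\cite{Halmos}. So suppose that $vN^n=v$ with $n\geq1$. Then $v(1-e)=0$, since $\tau$ has infinite order and $v$ has finite support. Hence $vB=0$, where $B=(M')^n-eI+(1-e)I$. By the previous paragraph $\cF_B$ is injective. As $\Gamma'$ is amenable, $\cF_B$ is surjective by the Garden of Eden theorem~\cite{CMS}. Therefore $v=0$.

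\emph{Metabelian groups.} A finitely generated metabelian group is residually finite~\cite{Hall59}. Hence the configurations fixed by some subgroup of finite index are dense. Those fixed by a given such subgroup form a finite set, which any reversible CA permutes, so they are all periodic. In particular, the derived length of $\Gamma'$ is exactly three.
\end{proof}

\section{Polycyclic groups}\label{sec:poly}

We use two theorems of Hall~\cite{Hall54,Hall59}; see also~\cite{Pas}. Let $\Lambda$ be a polycyclic-by-finite group, $Z$ a principal ideal domain, and $X$ a finitely generated $Z[\Lambda]$-module.
\begin{itemize}
\item[(H1)] Every submodule of $X$ is finitely generated.
\item[(H2)] There is a non-zero $h\in Z$ such that $X[1/h]$ is a free $Z[1/h]$-module.
\end{itemize}

\begin{theorem}\label{thm:poly}
On a polycyclic-by-finite group, every surjective linear CA with alphabet $(\ZZ/p\ZZ)^n$ has dense periodic points.
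\end{theorem}
\begin{proof}
Let $\cF_M$ be such a CA on $\Lambda$, and put $Z=\Fp[t]$. Make $X=\Fp[\Lambda]^n$ a finitely generated $Z[\Lambda]$-module, with $\Lambda$ acting on the left and $tv=vM$. As $\cF_M$ is surjective, $t$ acts injectively.

The periodic points form a linear subspace. If it is not dense, its projection to some finite set of sites is a proper subspace, so some non-zero $v\in X$ is annihilated by all periodic points. Then $v\in(t^m-1)X$ for every $m\geq1$. Every $f\in Z$ with $f(0)\neq0$ divides some $t^m-1$, so $v\in fX$ for all such $f$.

In the free module $X[1/h]$ given by (H2), the image of $v$ is divisible by infinitely many primes, so it is zero. Thus $v$ lies in the $Z$-torsion submodule $X_{\rm tor}$. By (H1), a single non-zero $f\in Z$ annihilates $X_{\rm tor}$. Since $t$ acts injectively, we may assume that $f(0)\neq0$. Write $v=fv'$. Then $v'\in X_{\rm tor}$, and so $v=0$, a contradiction.
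\end{proof}

\section{Conclusions}\label{sec:concl}

On amenable groups, surjective CAs need not have dense periodic points. Linearity, reversibility and strong transitivity do not restore density, and a strongly transitive linear CA can have a single periodic point. Consequently, a positive solution of the Blanchard--Tisseur problem on $\ZZ^d$ cannot rest only on the Garden of Eden theorem, the invariance of the uniform measure and recurrence, since these hold on every amenable group.

We end with three questions.
\begin{itemize}
\item Is there a surjective CA without dense periodic points on a residually finite amenable group? Such a CA cannot be reversible. On $\ZZ^d$ it cannot be a GCA either, by~\cite{BeK}.
\item Does Theorem~\ref{thm:poly} extend to all finitely generated metabelian groups?
\item Our groups have exponential growth. Does the conclusion of Theorem~\ref{thm:main} hold on some group of subexponential growth?
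\end{itemize}

\begin{thebibliography}{99}

\bibitem{Bar} L.~Bartholdi. Gardens of Eden and amenability on cellular automata. \emph{J. Eur. Math. Soc.}, 12:241--248, 2010.

\bibitem{BeK} P.~B\'eaur and J.~Kari. Effective projections on group shifts to decide properties of group cellular automata. arXiv:2301.11133, 2023.

\bibitem{BT} F.~Blanchard and P.~Tisseur. Some properties of cellular automata with equicontinuity points. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 36:569--582, 2000.

\bibitem{Bor} A.~Borisov. Geometrically nilpotent subvarieties. arXiv:1505.03237, 2015.

\bibitem{BK} M.~Boyle and B.~Kitchens. Periodic points for onto cellular automata. \emph{Indag. Math.}, 10:483--493, 1999.

\bibitem{BL} M.~Boyle and B.~Lee. Jointly periodic points in cellular automata: computer explorations and conjectures. \emph{Experiment. Math.}, 16:293--302, 2007.

\bibitem{CGK} S.~Capobianco, P.~Guillon, and J.~Kari. Surjective cellular automata far from the Garden of Eden. \emph{Discrete Math. Theor. Comput. Sci.}, 15:41--60, 2013.

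\bibitem{COT} J.~Cassaigne, N.~Ollinger, and R.~Torres-Avil\'es. A small minimal aperiodic reversible Turing machine. \emph{J. Comput. System Sci.}, 84:288--301, 2017.

\bibitem{CDM} N.~Castronuovo, A.~Dennunzio, and L.~Margara. Strong transitivity of group cellular automata: characterization and decidability. arXiv:2611.22365, 2026.

\bibitem{CC} T.~Ceccherini-Silberstein and M.~Coornaert. \emph{Cellular Automata and Groups}. Springer, 2010.

\bibitem{CMS} T.~Ceccherini-Silberstein, A.~Mach\`i, and F.~Scarabotti. Amenable groups and cellular automata. \emph{Ann. Inst. Fourier}, 49:673--685, 1999.

\bibitem{Cor} Y.~de Cornulier. Finitely presented wreath products and double coset decompositions. \emph{Geom. Dedicata}, 122:89--108, 2006.

\bibitem{Gra} \L.~Grabowski. On Turing dynamical systems and the Atiyah problem. \emph{Invent. Math.}, 198:27--69, 2014.

\bibitem{Hall54} P.~Hall. Finiteness conditions for soluble groups. \emph{Proc. London Math. Soc. (3)}, 4:419--436, 1954.

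\bibitem{Hall59} P.~Hall. On the finiteness of certain soluble groups. \emph{Proc. London Math. Soc. (3)}, 9:595--622, 1959.

\bibitem{Halmos} P.~R. Halmos. On automorphisms of compact groups. \emph{Bull. Amer. Math. Soc.}, 49:619--624, 1943.

\bibitem{Hoo} P.~K. Hooper. The undecidability of the Turing machine immortality problem. \emph{J. Symbolic Logic}, 31:219--234, 1966.

\bibitem{Pas} D.~S. Passman. \emph{The Algebraic Structure of Group Rings}. Wiley, 1977.

\end{thebibliography}

\end{document}
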